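\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\brk}[1]{\langle #1\rangle}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\rd}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\omg}{\omega}
\newcommand{\Omg}{\Omega}
\newcommand{\sg}{\sigma}
\newcommand{\ls}{\lesssim}
\newcommand{\f}{\frac}
\newcommand{\wh}{\widehat}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bfm}{\mathbf m}
\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\newcommand{\frkL}{\mathfrak L}
\newcommand{\one}{\mathbf 1}
\newcommand{\dirac}{\boldsymbol\delta}
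\newcommand{\pfstep}[1]{\smallskip\noindent{\it #1.}}

\begin{document}

\title[A short proof of the late-time asymptotics]{A short proof of the late-time asymptotics for a scalar\\ quasilinear wave equation satisfying the weak null condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luk, Oh and Yu showed that small solutions of $g^{\alpha\beta}(u)\rd^2_{\alpha\beta}u=0$ in three space dimensions are approximated inside the light cone by a linear wave, whose characteristic data are a nonlinear expression in the radiation field. We give a short proof of their theorem, which also improves the error to $O(t^{-1+C\ep}(t-r)^{-1})$.

An almost conserved quantity shows that the characteristic data are essentially the time integral of the nonlinearity. The difference of the two solutions is therefore a time derivative, up to a small remainder, and the estimate follows from the positivity of the fundamental solution.
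\end{abstract}

\maketitle

\section{Introduction}

We study the quasilinear wave equation
\begin{equation}\label{eq:qnlw}
g^{\alpha\beta}(u)\rd^2_{\alpha\beta}u=0,\qquad (u,\rd_tu)|_{t=0}=(\ep u_0,\ep u_1)
\end{equation}
on $\bbR^{1+3}$, where $u_0,u_1$ are fixed smooth functions supported in $\{|x|\le R_0\}$ and $\ep>0$ is small. The coefficients $g^{\alpha\beta}=g^{\beta\alpha}$ are smooth, with $g^{\alpha\beta}(0)=\bfm^{\alpha\beta}=\mathrm{diag}(-1,1,1,1)$ and $g^{00}=-1$. Repeated indices are summed, and we write $r=|x|$, $\omg=x/r$, $\Box=-\rd_t^2+\Delta$ and $L=\rd_t+\rd_r$. The failure of the null condition is measured by
\[
G(\omg)=(g^{\alpha\beta})'(0)\,\wh\omg_\alpha\wh\omg_\beta,\qquad \wh\omg=(-1,\omg).
\]

The solution is global by a theorem of Lindblad \cite{Lin08}. Its behavior inside the light cone was determined by Luk, Oh and Yu \cite{LOY}, in terms of the radiation field constructed by Yu \cite{Yu24}. Our purpose is to give a \textbf{short proof of the main theorem of \cite{LOY}, with a smaller error term}.

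We first recall the objects in the statement. Fix $\delta\in(0,1)$ once and for all. In the region $\Omg=\{t>e^{\delta/\ep},\ r>\f12(t+e^{\delta/\ep})+2R_0\}$, let $q$ solve
\begin{equation}\label{eq:eikonal}
g^{\alpha\beta}(u)\rd_\alpha q\,\rd_\beta q=0,\qquad q|_{\rd\Omg}=r-t.
\end{equation}
Put $s=\ep\ln t-\delta$, and regard $\mu=(\rd_t-\rd_r)q$ and $U=\ep^{-1}ru$ as functions of $(s,q,\omg)$. The \emph{radiation field} $A$ and the auxiliary functions $A_1$, $J$ are the following functions of $(q,\omg)$:
\begin{equation}\label{eq:A}
A=-\f12\lim_{s\to\infty}\mu U_q,\qquad A_1=\lim_{s\to\infty}e^{GAs/2}\mu,\qquad J=-\f{2}{A_1e^{GA\delta/2}}.
\end{equation}
Let $\chi:\bbR\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,\f12]$ and $\chi=1$ on $[1,\infty)$, and let $\chi_{>y}=\chi(\cdot/y)$.

\begin{definition}[Comparison solution, \cite{LOY}]\label{def:v}
For $\lambda>0$, set
\begin{equation}\label{eq:frkL}
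\frkL(\lambda,\omg)=-\f{\ep^2}2G(\omg)\int_{-\infty}^\infty A^2(p,\omg)\,\lambda^{\ep G(\omg)A(p,\omg)/2}J(p,\omg)\,\ud p.
\end{equation}
Then $v$ is the solution in $\{t\ge r\}$ of
\[
\Box v=0,\qquad L(rv)|_{t=r}=r^{-1}\chi_{>10}(r)\frkL(r,\omg).
\]
\end{definition}

The letter $Z$ stands for any of the vector fields $\rd_\alpha$, $S=t\rd_t+x^i\rd_i$, $\Omg_{ij}=x^i\rd_j-x^j\rd_i$ and $\Omg_{0i}=x^i\rd_t+t\rd_i$, and $|Z^{\le N}\phi|=\sum_{|I|\le N}|Z^I\phi|$. We also put $R_1=R_0+10$.

\begin{theorem}[Main theorem]\label{thm:main}
For each integer $N\ge0$ there are constants $C_N,C_N'>0$, depending only on $N,g^{\alpha\beta},u_0,u_1$, with the following property. Given $N_0$, there is $\ep_0=\ep_0(N_0,g^{\alpha\beta},u_0,u_1)>0$ such that for all $N\le N_0$ and $\ep\in(0,\ep_0)$ we have $C_N\ep_0\le\f12$ and
\begin{equation}\label{eq:main}
|Z^{\le N}(u-v)|\le C_N'\,\ep^2(\ln t)^2\,t^{-1+C_N\ep}(t-r)^{-1}\qquad\text{when }t-r\ge5R_1.
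\end{equation}
Moreover, for all $\eta\in(0,1)$ and $t-r\ge\ep^{-2}$,
\begin{equation}\label{eq:LOY}
|Z^{\le N}(u-v)|\le C_N'\,\ep\,\eta^{-2}\brk t^{C_N\ep}\min\big\{\brk{t-r}^{-\f32+\f\eta2},\ \ep^{-\f12-\f\eta2}\brk t^{-1}\brk{t-r}^{-\f12+\f\eta2}\big\}.
\end{equation}
\end{theorem}

The estimate \eqref{eq:LOY} is \cite[Theorem~1.5]{LOY}. It is an immediate consequence of \eqref{eq:main}, which is better by about half a power of $t-r$.

\begin{remark}[Idea of the proof]
Extend $v$ by zero outside the cone. Then $u$ and $v$ are both forward solutions of an inhomogeneous wave equation. The source of $u$ is concentrated near $\{t=r\}$, and the source of $v$ is a measure on $\{t=r\}$. We show that the two sources have nearly the same integral along each line $\{x=\mathrm{const}\}$. Their difference is then essentially a time derivative, and a time derivative gains a factor $(t-r)^{-1}$.
\end{remark}

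\begin{remark}[Comparison with the original proof]
The argument in \cite{LOY}, the only earlier proof known to us, matches $u$ with $v$ along a layer $t-r\sim H$ and then optimizes in $H$. On the side of $u$, it uses the approximate solution built in \cite[Section~7]{Yu24} and a hierarchy of profiles for its derivatives from \cite{YuT}. On the side of $v$, it derives vector field bounds from energy and Klainerman--Sobolev estimates, and it computes the characteristic data of the commuted solutions in terms of those profiles.

None of these steps occurs below, and we never estimate $v$ by itself. The two results we quote are Lindblad's decay estimates and Yu's construction of $A$ and $A_1$, which is already needed to state the theorem. The latter enters the proof only to evaluate one limit (Lemma~\ref{lem:limit}). In particular, the times before and after $e^{\delta/\ep}$ are treated together.
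\end{remark}

\subsection{Related works}

\subsubsection{Weak null condition}
Global existence for \eqref{eq:qnlw} is due to Lindblad \cite{Lin92} and Alinhac \cite{Ali} in special cases, and to Lindblad \cite{Lin08} in general. The equation is a basic example of the weak null condition of Lindblad--Rodnianski \cite{LR}. The asymptotics near the light cone were studied by Deng--Pusateri \cite{DP} and by Yu \cite{Yu21,Yu24}.

Lemma~\ref{lem:asymptotic} below is H\"ormander's asymptotic equation \cite{Hor} with an error term. That this equation can be integrated along characteristics was observed in \cite{Lin92}, and it underlies the reduced system of \cite{Yu21}. Our almost conserved quantity expresses the same fact without following the characteristics. Families of conserved densities are also known for the related Hunter--Saxton equation; see \cite{TL}.

\subsubsection{Late-time tails}
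The first interior asymptotic formula for \eqref{eq:qnlw} is that of Yu \cite{YuT}. The comparison solution $v$ and the function $\frkL$ are due to \cite{LOY}, which follows the approach of Luk--Oh \cite{LO}.

For a source of the form $r^{-2}n(r-t,\omg)$, the work of Lindblad \cite{Lin17} and Lindblad--Schlue \cite{LS} shows that the leading term of the solution in the interior depends only on $\int n(q,\omg)\,\ud q$. Section~\ref{sec:interior} rests on the same principle. We implement it by integrating the source in time; time integrals are a familiar device in the study of tails, see Angelopoulos--Aretakis--Gajic \cite{AAG}. The comparison with spherically symmetric sources goes back to John \cite{John}.

\subsection{Outline of the paper}
In {\bf Section~\ref{sec:wave}} we state the quoted results and compute the time integral of $\Box u$ (Proposition~\ref{prop:moment}). In {\bf Section~\ref{sec:interior}} we deduce Theorem~\ref{thm:main} by a linear argument.

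\section{Analysis near the light cone}\label{sec:wave}

\subsection{Conventions}
Implicit constants, and the constant $C$ in exponents $C\ep$, may depend on $g^{\alpha\beta},u_0,u_1$ and on the number of derivatives taken, but not on $\ep$. They may change from line to line. We always take $\ep$ small, depending on the same quantities. Only finitely many derivatives are used for a given $N_0$.

The letter $Y$ stands for any of the homogeneous vector fields $S,\Omg_{ij},\Omg_{0i}$, and $\rd^j$ for any product of $j$ translations. Each commutator $[Z,\rd]$ is a linear combination of translations, and
\[
(t^2-r^2)\rd_t=tS-x^i\Omg_{0i},\qquad (t^2-r^2)\rd_i=t\Omg_{0i}-x^iS+x^j\Omg_{ij}.
\]
By induction, these facts give the standard inequalities
\begin{align}
|Z^{\le k}\rd^j\phi|&\ls\brk{t-r}^{-j}|Z^{\le k+j}\phi|&&\text{when }t\ge0,\label{eq:gain}\\
|Z^{\le k}\rd^j\phi|&\ls(t-r)^{-j}|Y^{\le k+j}\phi|&&\text{when }t-r\ge1.\label{eq:gainY}
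\end{align}

\subsection{Global existence and the radiation field}

\begin{theorem}[Lindblad \cite{Lin08}]\label{thm:Lindblad}
For small $\ep$, the problem \eqref{eq:qnlw} has a smooth solution for all $t\ge0$. It vanishes for $r\ge t+R_0$, and for each $k$, if $\ep$ is small depending on $k$,
\begin{equation}\label{eq:Lindblad}
|\rd u|\ls\ep\brk t^{-1},\qquad |Z^{\le k}u|\ls\ep\brk t^{-1+C\ep}.
\end{equation}
\end{theorem}

\begin{theorem}[Yu {\cite[Theorem~1, Lemmas~3.8 and~5.8, Proposition~5.1]{Yu24}}]\label{thm:Yu}
For small $\ep$, the problem \eqref{eq:eikonal} has a $C^2$ solution, equal to $r-t$ where $r-t\ge R_0$, and $(s,q,\omg)$ are coordinates on $\Omg$. The limits \eqref{eq:A} exist and are continuous on $\bbR\times\bbS^2$. We have $A=0$ for $q\ge R_0$, and
\begin{equation}\label{eq:Yu1}
|A|\ls\brk q^{-1+C\ep},\qquad -3\le A_1\le-1.
\end{equation}
In $\Omg$,
\begin{gather}
|q-(r-t)|\ls t^{C\ep},\qquad |Zq|\ls\brk qt^{C\ep},\label{eq:Yu2}\\
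\big|\mu-A_1e^{-GAs/2}\big|+\big|U_q+2AA_1^{-1}e^{GAs/2}\big|\ls t^{-1+C\ep}.\label{eq:Yu3}
\end{gather}
\end{theorem}

The same proposition of \cite{Yu24} gives $|\rd_\omg^kA|\ls\brk q^{-1+C\ep}$ and $|\rd_\omg^kA_1|\ls\brk q^{C\ep}$. Thus $\frkL$, and with it $v$, has any prescribed finite regularity when $\ep$ is small. We need this only in order that Definition~\ref{def:v} make sense classically.

\subsection{The asymptotic equation}
In the rest of this section we work in
\[
\calR=\{r\ge R_1,\ t\ge r-R_0\},
\]
with coordinates $(r,\sg,\omg)$, where $\sg=t-r\ge-R_0$. In $\calR$ we have $t\ge10$ and $t\sim r+|\sg|$. In these coordinates $\rd_t$ becomes $\rd_\sg$, and
\[
D:=rL=\f r{t+r}(S+\omg^i\Omg_{0i})
\]
generates the dilations of $r$ with $\sg$ and $\omg$ fixed. Let $\Gamma$ stand for $D$ or any $\Omg_{ij}$. These vector fields commute with $\rd_\sg$ and with the dilations of $r$. All $\Gamma$-derivatives of $\omg$ and $r/(t+r)$ are bounded, so $|\Gamma^{\le k}\phi|\ls|Z^{\le k}\phi|$.

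For a positive function $b$, we write
\[
\phi=\calO(b)\qquad\text{if}\qquad|\Gamma^{\le k}\phi|\ls t^{C\ep}\,b\quad\text{for every }k.
\]
For a function of $x$ alone, this is to be read on the cone $t=r$. Such bounds can be multiplied, by the Leibniz rule. They can also be integrated in $\sg$: splitting the integral at $\sg=r$, we find that
\begin{equation}\label{eq:integrate}
\phi=\calO(t^{-1}\brk\sg^{-1})\quad\Longrightarrow\quad\int_{-R_0}^\infty\phi\,\ud\sg=\calO(r^{-1}\ln r).
\end{equation}
Define
\[
\psi=ru,\qquad a=-\rd_\sg\psi=-r\rd_tu.
\]
By \eqref{eq:Lindblad} and \eqref{eq:gain}, we have $\rd^ju=\calO(\ep t^{-1}\brk\sg^{-j})$. Hence
\begin{equation}\label{eq:apriori}
\psi=\calO(\ep rt^{-1}),\qquad a=\calO(\ep\brk\sg^{-1}),\qquad |a|\ls\ep,
\end{equation}
where the last bound, which has no factor $t^{C\ep}$, comes from the first inequality in \eqref{eq:Lindblad}.

\begin{lemma}\label{lem:asymptotic}
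In $\calR$,
\begin{align}
r^2\Box u&=G\psi\,\rd_\sg a+\calO(\ep^2t^{-1}\brk\sg^{-1}),\label{eq:source}\\
E:=Da-\tfrac12G\psi\,\rd_\sg a&=\calO(\ep t^{-1}).\label{eq:transport}
\end{align}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:good}
r(\rd_i+\omg^i\rd_t)=\omg^iD+\omg^j\Omg_{ji}.
\end{equation}
So $\rd_\alpha$ equals $-\wh\omg_\alpha\rd_t$ plus $r^{-1}$ times a combination of the $\Gamma$, with coefficients smooth in $\omg$. Applying this to $\rd_\beta u$ and then to $\rd_tu$ gives
\[
\rd^2_{\alpha\beta}u=\wh\omg_\alpha\wh\omg_\beta\rd_t^2u+\calO(\ep r^{-1}t^{-1}\brk\sg^{-1}).
\]
Also $g^{\alpha\beta}(u)-\bfm^{\alpha\beta}=(g^{\alpha\beta})'(0)u+\calO(\ep^2t^{-2})$. We insert both expansions in $\Box u=-(g^{\alpha\beta}(u)-\bfm^{\alpha\beta})\rd^2_{\alpha\beta}u$ and use $r\ls t$. Since $-r^2u\,\rd_t^2u=\psi\,\rd_\sg a$, this proves \eqref{eq:source}.

On the other hand, for any function $\phi$,
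\begin{equation}\label{eq:polar}
r\Box\phi=\Big(L^2-2L\rd_t+r^{-2}\sum_{i<j}\Omg_{ij}^2\Big)(r\phi).
\end{equation}
As $r^2L^2=D^2-D$, it follows from \eqref{eq:apriori} that
\[
r^2\Box u=2Da+r^{-1}\Big(D^2-D+\sum_{i<j}\Omg_{ij}^2\Big)\psi=2Da+\calO(\ep t^{-1}).
\]
Comparison with \eqref{eq:source} gives \eqref{eq:transport}.
\end{proof}

\subsection{An almost conserved quantity}
For $\kappa\ge1$ and $\kappa r\ge R_1$, let
\begin{equation}\label{eq:Q}
Q_\kappa(r,\omg)=\int_{-R_0}^\infty\Phi_\kappa\big(a(\kappa r,\sg,\omg)\big)\,\ud\sg,\qquad\text{where }\Phi_\kappa(a)=a^2\kappa^{-Ga/2}.
\end{equation}
Thus $Q_1=\int a^2\,\ud\sg$ is the energy crossing the sphere of radius $r$ in the direction $\omg$, to leading order. The weight $\kappa^{-Ga/2}$ undoes the spreading of the characteristics between the radii $r$ and $\kappa r$. We show that $Q_\kappa$ hardly depends on $\kappa$, and then compute its limit.

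\begin{lemma}\label{lem:conserved}
For $r\ge R_1$, the limit $Q_\infty=\lim_{\kappa\to\infty}Q_\kappa$ exists, and $Q_\infty-Q_1=\calO(\ep^2r^{-1}\ln r)$.
\end{lemma}

\begin{proof}
At the points $(\kappa r,\sg,\omg)$ we have $\kappa\ls t$. By \eqref{eq:apriori} and $\ep\ln t\le t^\ep$, we get $\kappa^{-Ga/2}\ls t^{C\ep}$ and $Ga\ln\kappa=\calO(1)$. The chain rule then gives $\kappa^{-Ga/2}=\calO(1)$. Therefore, uniformly in $\kappa$,
\begin{equation}\label{eq:Phi}
\Phi_\kappa(a)=\calO(\ep^2\brk\sg^{-2}),\qquad \Phi_\kappa'(a)=a\big(2-\tfrac12Ga\ln\kappa\big)\kappa^{-Ga/2}=\calO(\ep\brk\sg^{-1}).
\end{equation}
In particular, \eqref{eq:Q} converges and may be differentiated under the integral sign. Using \eqref{eq:transport} and $\rd_\sg\psi=-a$, we compute
\begin{align*}
\kappa\rd_\kappa\big[\Phi_\kappa(a(\kappa r,\sg,\omg))\big]&=\Phi_\kappa'(a)Da-\tfrac12Ga\,\Phi_\kappa(a)\\
&=\rd_\sg\big(\tfrac12G\psi\,\Phi_\kappa(a)\big)+\Phi_\kappa'(a)E,
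\end{align*}
with the right-hand sides evaluated at $(\kappa r,\sg,\omg)$. The first term of the last line integrates to zero in $\sg$. The second is $\calO(\ep^2t^{-1}\brk\sg^{-1})$. So \eqref{eq:integrate}, applied at the radius $\kappa r$, yields
\[
|\Gamma^{\le k}\kappa\rd_\kappa Q_\kappa|(r,\omg)\ls\ep^2(\kappa r)^{-1+C\ep}\ln(\kappa r).
\]
It remains to integrate this against $\ud\kappa/\kappa$ over $[1,\infty)$.
\end{proof}

\begin{lemma}\label{lem:limit}
For all $\lambda>0$ and $\omg\in\bbS^2$, we have $\frkL(\lambda,\omg)=-\f12G(\omg)\lim_{\kappa\to\infty}Q_\kappa(\lambda,\omg)$.
\end{lemma}

\begin{proof}
Fix $\ep$, $\lambda$ and $\omg$, and let $r=\kappa\lambda\to\infty$. In this proof only, multiplicative constants may depend on $\ep$ and $\lambda$; the constants in exponents still do not.

Where $\sg\ge r^{1/4}$ we have $t\ls\sg^4$, so $\Phi_\kappa(a)\ls\sg^{-2+C\ep}$ by \eqref{eq:Phi}. The contribution of this range to $Q_\kappa$ tends to zero.

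The range $-R_0\le\sg\le r^{1/4}$ lies in $\Omg$ for large $r$. There we write $\simeq$ for equality up to $O(r^{-3/4+C\ep})$. This relation is preserved under multiplication by factors of size $O(r^{C\ep})$. Recall that $A$ and $J^{\pm1}$ are bounded, by \eqref{eq:Yu1}. From \eqref{eq:Yu2} and \eqref{eq:apriori},
\[
Lq\simeq0,\qquad L\psi\simeq0,\qquad s\simeq\ep\ln r-\delta.
\]
Since $2\rd_tq=Lq+\mu$ and $2\rd_rq=Lq-\mu$, the estimate \eqref{eq:Yu3} gives
\begin{gather*}
\rd_\sg q\simeq\tfrac12\mu\simeq-J^{-1}r^{-\ep GA/2},\\
a=\rd_r\psi-L\psi\simeq\ep U_q\,\rd_rq\simeq-\tfrac12\ep\mu U_q\simeq\ep A.
\end{gather*}
As $\kappa=r/\lambda$, we conclude that
\[
\Phi_\kappa(a)\simeq\ep^2A^2\lambda^{\ep GA/2}r^{-\ep GA/2}\simeq-\ep^2A^2\lambda^{\ep GA/2}J\,\rd_\sg q.
\]
Now integrate over $-R_0\le\sg\le r^{1/4}$. The total error is $O(r^{-1/2+C\ep})$. In the main term substitute $p=q$, which runs from $R_0$ to $-r^{1/4}+O(r^{C\ep})$. Since $A=0$ for $p\ge R_0$, we obtain
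\[
\lim_{\kappa\to\infty}Q_\kappa(\lambda,\omg)=\ep^2\int_{-\infty}^\infty A^2\lambda^{\ep GA/2}J\,\ud p,
\]
and the lemma follows from \eqref{eq:frkL}.
\end{proof}

\begin{remark}[Gauge invariance]
Lemma~\ref{lem:limit} expresses $\frkL$ through $u$ alone, with no optical function. This recovers the fact, noted in \cite{LOY}, that $\frkL$ and $v$ do not depend on $\delta$.
\end{remark}

\subsection{The time integral of the nonlinearity}

\begin{proposition}\label{prop:moment}
For $r\ge R_1$, let $M(x)=r^2\int_0^\infty\Box u(t,x)\,\ud t$. Then
\[
M(x)+2\frkL(r,\omg)=\calO(\ep^2r^{-1}\ln r).
\]
\end{proposition}

\begin{proof}
Integration by parts gives $\int\psi\,\rd_\sg a\,\ud\sg=\int a^2\,\ud\sg=Q_1$; the boundary terms vanish by \eqref{eq:apriori} and the support of $u$. Hence $M=GQ_1+\calO(\ep^2r^{-1}\ln r)$, by \eqref{eq:source} and \eqref{eq:integrate}. By Lemma~\ref{lem:limit}, $2\frkL=-GQ_\infty$. Adding these and applying Lemma~\ref{lem:conserved} finishes the proof.
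\end{proof}

\section{Analysis inside the light cone (Proof of Theorem~\ref{thm:main})}\label{sec:interior}

\subsection{Preliminaries on the flat wave operator}
Let $\dirac=\dirac(t-r)$ be the Dirac measure on the cone. For a distribution $\nu$ supported in $\{t\ge0\}$, let $\Box^{-1}\nu$ be the forward solution, that is, the convolution of $\nu$ with $-\dirac/(4\pi r)$. We use two standard properties.
\begin{itemize}
\item (Huygens' principle) If $\nu$ is supported in $\{t+r\le\ell\}$, then $\Box^{-1}\nu=0$ in $\{t-r>\ell\}$.
\item (Commutation) We have $Y\Box^{-1}=\Box^{-1}\wh Y$, where $\wh S=S+2$ and $\wh Y=Y$ for the other $Y$. Moreover $\wh Y(r^{-1}\dirac)=0$, since $r^{-1}\dirac$ is Lorentz invariant and homogeneous of degree $-2$.
\end{itemize}
Derivatives below are distributional, and bounds are meant almost everywhere. For $u-v$, which is of class $C^N$, they then hold everywhere.

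\begin{lemma}\label{lem:John}
Let $0\le\theta\le1$ and $T-|X|\ge2$.
\begin{enumerate}
\item If $K$ is supported in $\{t\ge0,\ t\ge r-R_0\}$ and $|K|\le\brk t^{-2+\theta}\brk{t-r}^{-1}$, then
\[
|\Box^{-1}K|(T,X)\ls T^{-1+\theta}(\ln T)^2.
\]
\item If $h=h(x)$ is continuous, is supported in $\{r\ge R_1\}$, and $|h|\le r^{-2+\theta}\ln r$, then
\[
|\Box^{-1}(h\,r^{-1}\dirac)|(T,X)\ls T^{-1+\theta}(T-|X|)^{-1}\ln T.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $|\nu|\le\bar\nu$, with $\bar\nu$ spherically symmetric. The kernel of $\Box^{-1}$ is nonpositive, so $|\Box^{-1}\nu|\le-\Box^{-1}\bar\nu$. D'Alembert's formula for $r\Box^{-1}\bar\nu$ then gives
\[
|\Box^{-1}\nu|(T,X)\le\f1{2|X|}\iint_{\substack{T-|X|\le t+r\le T+|X|\\ t-r\le T-|X|}}r\,\bar\nu(t,r)\,\ud r\,\ud t.
\]
Note that $t\le T$ in the domain of integration.

In case (1) we have $t+r\ls\brk t$ on the support of $K$, so we can take $r\bar\nu\ls T^\theta(t+r)^{-1}\brk{t-r}^{-1}$ there. Integrating in the variables $t\pm r$, we get the bound
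\[
\f{T^\theta}{|X|}\ln\Big(\f{T+|X|}{T-|X|}\Big)\int_{-R_0}^T\f{\ud\sg}{\brk\sg}\ls T^{-1+\theta}(\ln T)^2.
\]
For the last inequality, use $\ln(1+y)\le y$ if $|X|\le T/2$, and $T-|X|\ge2$ otherwise. In case (2) we get the bound
\[
\f{T^\theta\ln T}{2|X|}\int_{(T-|X|)/2}^{(T+|X|)/2}\f{\ud r}{r^2}=\f{2T^\theta\ln T}{T^2-|X|^2}.\qedhere
\]
\end{proof}

\subsection{A primitive of the nonlinearity}
Let $F=\chi_{>1}(t)\Box u$, extended by zero to $t\le0$. It is smooth and supported in $\{t\ge\f12,\ t\ge r-R_0\}$. Since $\Box u=-(g^{\alpha\beta}(u)-\bfm^{\alpha\beta})\rd^2_{\alpha\beta}u$, the estimates \eqref{eq:Lindblad} and \eqref{eq:gain} give
\begin{equation}\label{eq:F}
|\rd^jZ^IF|\ls\ep^2\brk t^{-2+C\ep}\brk{t-r}^{-2-j}.
\end{equation}
We integrate $F$ in time, on each side of the cone in the direction away from it:
\[
K_\pm(t,x)=-\int_0^{\pm\infty}F(t+\tau,x)\,\ud\tau,\qquad K=\one_{\{t>r\}}K_++\one_{\{t<r\}}K_-.
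\]
The function $K$ is supported in $\{t\ge0,\ t\ge r-R_0\}$. Both $K_\pm$ are smooth, with $\rd_tK_\pm=F$ and $K_--K_+=\int_\bbR F\,\ud t$. Hence
\begin{equation}\label{eq:split}
F=\rd_tK+\Big(\int_\bbR F\,\ud t\Big)\dirac.
\end{equation}

\begin{lemma}\label{lem:K}
The distributions $Y^IK$ are functions, and $|Y^IK|\ls\ep^2\brk t^{-2+C\ep}\brk{t-r}^{-1}$.
\end{lemma}

\begin{proof}
The flow of $Y$ preserves $\{t>r\}$, so $Y\one_{\{t>r\}}=0$. It therefore suffices to estimate $Y^IK_\pm$ where $\pm(t-r)>0$. For any $\phi$,
\[
Y\big[\phi(t+\tau,x)\big]=\big(Y\phi-\tau[\rd_t,Y]\phi\big)(t+\tau,x),
\]
and $[\rd_t,Y]$ is a translation or zero. So $Y^I[F(t+\tau,x)]$ is a linear combination of terms $\tau^j(\rd^jY^{I'}F)(t+\tau,x)$ with $j+|I'|\le|I|$.

In the integral defining $K$, the numbers $\tau$ and $t-r$ have the same sign, so $|t+\tau-r|=|t-r|+|\tau|$. Also $\brk{t+\tau}\gtrsim\brk t$ on the support of the integrand: either $\tau\ge0$, or $-R_0\le\tau\le0$. Thus \eqref{eq:F} gives
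\[
|Y^IK|\ls\ep^2\brk t^{-2+C\ep}\int_0^\infty\brk{|t-r|+\tau}^{-2}\,\ud\tau\ls\ep^2\brk t^{-2+C\ep}\brk{t-r}^{-1}.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]\leavevmode

\pfstep{Step~1: A formula for $u-v$}
The distribution $\Box(\one_{\{t\ge0\}}u)-F$ is supported in $\{t\ge0,\ t+r\le R_0+2\}$. By Huygens' principle, $u=\Box^{-1}F$ for $t-r>R_0+2$.

For $v$, which vanishes near the vertex of the cone, we use \eqref{eq:polar}. As $L$ and the $\Omg_{ij}$ annihilate functions of $t-r$, it gives
\[
\Box(\one_{\{t>r\}}v)=-2r^{-1}L(rv)\,\dirac=-2r^{-2}\chi_{>10}(r)\frkL(r,\omg)\,\dirac.
\]
We subtract this from \eqref{eq:split}. For $r\ge R_1$ we have $\int_\bbR F\,\ud t=r^{-2}M$ and $\chi_{>10}(r)=1$. By Huygens' principle again, the part of the cone where $r\le2R_1$ has no effect on the region $t-r>4R_1$. In that region, therefore,
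\begin{equation}\label{eq:formula}
u-v=\rd_t\Box^{-1}K+\Box^{-1}(h\,r^{-1}\dirac),\qquad h=\chi_{>2R_1}(r)\,\f{M+2\frkL}r.
\end{equation}

\pfstep{Step~2: Proof of \eqref{eq:main}}
Let $t-r\ge5R_1$. We have $Y^I\Box^{-1}K=\Box^{-1}\wh Y^IK$. So \eqref{eq:gainY}, Lemma~\ref{lem:K} and Lemma~\ref{lem:John}(1) give
\[
|Z^{\le N}\rd_t\Box^{-1}K|\ls(t-r)^{-1}|Y^{\le N+1}\Box^{-1}K|\ls\ep^2(\ln t)^2\,t^{-1+C\ep}(t-r)^{-1}.
\]

For the second term of \eqref{eq:formula}, note that each $Y$ is tangent to the cone. There it is a combination of the $\Gamma$ with coefficients smooth in $\omg$, because $S=D$ and, by \eqref{eq:good}, $\Omg_{0i}=\omg^iD+\omg^j\Omg_{ji}$ when $t=r$. Since $\wh Y(r^{-1}\dirac)=0$, it follows that $\wh Y^I(h\,r^{-1}\dirac)=h_I\,r^{-1}\dirac$, where $h_I$ is supported in $\{r\ge R_1\}$ and
\[
|h_I|\ls|\Gamma^{\le|I|}h|\ls\ep^2r^{-2+C\ep}\ln r
\]
by Proposition~\ref{prop:moment}. Now \eqref{eq:gainY} with $j=0$ and Lemma~\ref{lem:John}(2) give
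\[
|Z^{\le N}\Box^{-1}(h\,r^{-1}\dirac)|\ls\ep^2(\ln t)\,t^{-1+C\ep}(t-r)^{-1}.
\]
This proves \eqref{eq:main}, with constants depending on $N$ but not on $N_0$.

\pfstep{Step~3: Proof of \eqref{eq:LOY}}
Assume that $\ep_0^{-2}\ge5R_1$, and let $t-r\ge\ep^{-2}$. Then $(t-r)^{-1/2}\le\ep$, and $\ep^2(\ln t)^2\le t^\ep$. Hence \eqref{eq:main} implies
\[
|Z^{\le N}(u-v)|\ls\ep\brk t^{(C_N+1)\ep}\brk t^{-1}\brk{t-r}^{-\f12}.
\]
The product $\brk t^{-1}\brk{t-r}^{-1/2}$ is at most either entry of the minimum in \eqref{eq:LOY}, and $\eta^{-2}\ge1$. Finally, we enlarge $C_N$ and $C_N'$, and decrease $\ep_0$ so that $C_N\ep_0\le\f12$ for all $N\le N_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ali} S.~Alinhac, \emph{An example of blowup at infinity for a quasilinear wave equation}, Ast\'erisque \textbf{284} (2003), 1--91.

\bibitem{AAG} Y.~Angelopoulos, S.~Aretakis, and D.~Gajic, \emph{Late-time asymptotics for the wave equation on spherically symmetric, stationary spacetimes}, Adv. Math. \textbf{323} (2018), 529--621.

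\bibitem{DP} Y.~Deng and F.~Pusateri, \emph{On the global behavior of weak null quasilinear wave equations}, Comm. Pure Appl. Math. \textbf{73} (2020), 1035--1099.

\bibitem{Hor} L.~H\"ormander, \emph{Lectures on nonlinear hyperbolic differential equations}, Springer, Berlin, 1997.

\bibitem{John} F.~John, \emph{Blow-up of solutions of nonlinear wave equations in three space dimensions}, Manuscripta Math. \textbf{28} (1979), 235--268.

\bibitem{Lin92} H.~Lindblad, \emph{Global solutions of nonlinear wave equations}, Comm. Pure Appl. Math. \textbf{45} (1992), 1063--1096.

\bibitem{Lin08} H.~Lindblad, \emph{Global solutions of quasilinear wave equations}, Amer. J. Math. \textbf{130} (2008), 115--157.

\bibitem{Lin17} H.~Lindblad, \emph{On the asymptotic behavior of solutions to the Einstein vacuum equations in wave coordinates}, Comm. Math. Phys. \textbf{353} (2017), 135--184.

\bibitem{LR} H.~Lindblad and I.~Rodnianski, \emph{The weak null condition for Einstein's equations}, C. R. Math. Acad. Sci. Paris \textbf{336} (2003), 901--906.

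\bibitem{LS} H.~Lindblad and V.~Schlue, \emph{Scattering for wave equations with sources close to the lightcone and prescribed radiation fields}, arXiv:2303.10569.

\bibitem{LO} J.~Luk and S.-J.~Oh, \emph{Late time tail of waves on dynamic asymptotically flat spacetimes of odd space dimensions}, arXiv:2404.02220.

\bibitem{LOY} J.~Luk, S.-J.~Oh, and D.~Yu, \emph{Late-time tail for a scalar quasilinear wave equation satisfying the weak null condition}, arXiv:2510.22122.

\bibitem{TL} K.~Tian and Q.~P.~Liu, \emph{Conservation laws and symmetries of Hunter--Saxton equation: revisited}, arXiv:1501.03666.

\bibitem{Yu21} D.~Yu, \emph{Modified wave operators for a scalar quasilinear wave equation satisfying the weak null condition}, Comm. Math. Phys. \textbf{382} (2021), 1961--2013.

\bibitem{Yu24} D.~Yu, \emph{Asymptotic completeness for a scalar quasilinear wave equation satisfying the weak null condition}, Mem. Amer. Math. Soc. \textbf{298} (2024); arXiv:2105.11573.

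\bibitem{YuT} D.~Yu, \emph{Timelike asymptotics for global solutions to a scalar quasilinear wave equation satisfying the weak null condition}, arXiv:2407.19416.

\end{thebibliography}

\end{document}
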